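# Block-wise sketching of low-rank matrices: the minimax rate and recovery at the identifiability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix consists of $K$ blocks of size $M\times N$, each observed through $L$ Gaussian measurements. We find the sharp error of the convex estimator of Srinivasa, Kim and Lee. We remove a factor $\sqrt{N\ln^3K}$ from their bound, square their low-noise rate, and prove a matching lower bound. We then remove the spikiness and incoherence assumptions for low-rank matrices. Without noise, every fixed matrix can be recovered in polynomial time from a constant multiple of the number of measurements needed to identify it.

## 1. Results

Let $X=[X_1\cdots X_K]\in\mathbb R^{M\times NK}$. We observe
$$y_k=B_kX_k+w_k\in\mathbb R^L,\qquad k\in[K].$$
The linear maps $B_k:\mathbb R^{M\times N}\to\mathbb R^L$ have i.i.d. $\mathcal N(0,1)$ coefficients, $w_k\sim\mathcal N(0,\sigma^2I)$, and all these variables are independent. Put
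$$D=M+NK,\qquad q=\frac{D}{LK}.$$

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_*$ for the nuclear norm. The matrix $Z_S$ is $Z$ with the blocks outside $S$ set to zero. The constants $C,c$ are absolute. Running time counts real arithmetic operations and singular value decompositions (SVDs).

Following [1], define the norm
$$\|Z\|_\diamond=\inf\Big\{|U|\max_k|V_k|:\ Z_k=UV_k^\top\text{ for all }k\Big\}$$
and the class $\mathcal K=\{Z:\max_k|Z_k|\le\alpha,\ \|Z\|_\diamond\le\beta\}$. Since $\max_k|Z_k|\le\|Z\|_\diamond$, we may assume $\alpha\le\beta$. The estimator of [1] is
$$\hat X\in\arg\min_{Z\in\mathcal K}\sum_k|y_k-B_kZ_k|^2.\tag{1}$$

### Previous results

The main theorem of [1] states that, if $LK\ge C(\beta/\alpha)^2ND\ln^3K$, then with high probability
$$K^{-1}|\hat X-X|^2\lesssim\max(\alpha,\sigma)\,\beta\sqrt{Nq\ln^3K}.\tag{2}$$
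The lower bound stated there has order $\min\{\alpha^2,\sigma\beta\sqrt q\}$. The case $N=1$ was treated earlier in [2].

For $N=1$ and noiseless recovery of a rank-$r$ matrix to accuracy $\varepsilon$, the best guarantee I know is due to Vaswani [4], improving on [3]. It requires
$$LK\gtrsim\kappa^4\mu_0^2(M+K)\,r\,\big(\kappa^4r+\log\tfrac1\varepsilon\big),\qquad L\gtrsim\max\{r,\log M,\log K\}\log\tfrac1\varepsilon.\tag{3}$$
Here $\kappa$ is the condition number and $|X_k|^2\le\mu_0^2r\|X\|^2/K$. A noisy version appears in [5].

The case $N=1$ is also multi-task regression. Nuclear-norm regularization with few samples per task is analysed in [6]. A near-parametric rate is obtained in [7] when each design is a near-isometry, which forces $L\ge M$. Sharp rates for the column space, in terms of the spectrum of $X$, are given in [8].

For the different problem of matrix completion, [9] recovers most rows and columns without incoherence, and [10] gives fast max-norm rates up to logarithms.

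### New results

**Theorem 1.** Let $u\ge0$ and $q_u=(D+u)/(LK)$. With probability at least $1-4e^{-u}$, for all $X\in\mathcal K$, the estimator (1) satisfies
$$K^{-1}|\hat X-X|^2\le C\min\{\alpha^2,\ \beta^2q_u+\sigma\beta\sqrt{q_u}\}.$$

There is no condition on $L$. Without noise, mean squared error $\varepsilon^2\alpha^2$ per block now costs $O((\beta/\alpha)^2D/\varepsilon^2)$ measurements. The bound (2) needs order $(\beta/\alpha)^2ND\ln^3K/\varepsilon^4$.

**Theorem 2.** Let $\mathcal R=\inf_{\tilde X}\sup_{X\in\mathcal K}K^{-1}\mathbb E|\tilde X-X|^2$. For every $\sigma\ge0$, up to absolute constants,
$$\mathcal R\asymp\begin{cases}\min\{\alpha^2,\ \beta^2q+\sigma\beta\sqrt q\},&L\le MN/2,\\ \min\{\alpha^2,\ \sigma\beta\sqrt q,\ \sigma^2MN/L\},&L\ge2MN+2.\end{cases}$$

Thus (1) is minimax optimal whenever the sketch compresses by a factor of two. The second line also shows that the lower bound of [1] needs a third term for large $L$. We do not determine $\mathcal R$ between the two ranges.

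For matrices of exactly low rank, another algorithm attains the parametric rate with no assumption on the sizes of the blocks.

**Theorem 3.** Fix $\delta\in(0,1)$. Suppose that $LK\ge C_\delta rD$ and that $r$ and $\sigma>0$ are known. There is an algorithm such that, with probability at least $1-4e^{-D}$, for every $X$ of rank at most $r$, its output $\tilde X$ satisfies
$$K^{-1}\sum_{k\in G}|\tilde X_k-X_k|^2\le C_\delta\,\sigma^2rq$$
for some set $G$ of at least $(1-\delta)K$ blocks. Its running time is polynomial in the dimensions and $\log(2+|y|/\sigma)$.

Some blocks must be omitted in general. The next theorem determines, up to a constant, when all of them can be recovered without noise. For $X$ of rank $r\ge1$, define
$$\theta(X)=\max_{\emptyset\ne S\subset[K]}\frac{r-\operatorname{rank}X_{S^c}}{|S|},\qquad L_*(X)=\max\{rN,\ \theta(X)M\}.$$

**Theorem 4.** Let $\sigma=0$ and fix $X\neq0$.

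(a) If $L<L_*(X)$, then for any linear maps $B_k$ a whole line of matrices of rank at most $r$ has the same measurements as $X$.

(b) Let $\chi\ge2$ be such that the nonzero singular values of all the $X_S$ lie in $[1/\chi,\chi]$, and let $\varepsilon\in(0,1)$. If $L\ge CL_*(X)$, a randomized algorithm with input $(B,y,\chi,\varepsilon)$ recovers every block to error $\varepsilon$ with probability at least $1-e^{-M}$. Its running time is polynomial in the dimensions and $\log(\chi/\varepsilon)$.

The number of measurements depends on neither $\chi$ nor $\varepsilon$. To compare with earlier work, take a compact SVD $X=U\Sigma V^\top$, let $V_k$ be the row blocks of $V$, and put $\mu=(K/r)\max_k|V_k|^2$. The number $r-\operatorname{rank}X_{S^c}$ is the dimension of the space of row-space vectors supported on $S$. It is therefore at most $\sum_{k\in S}|V_k|^2$, and
$$r/K\le\theta(X)\le\mu r/K.$$

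In the setting of (3) we have $\mu\le\kappa^2\mu_0^2$. Theorem 4 thus replaces $r^2$ by $r$ and removes all logarithms.

If every $r$ columns of $X$ are linearly independent, then $\operatorname{rank}X_{S^c}\ge r|S^c|/K$, so $\theta=r/K$. In that case $LK\ge CrD$ suffices, however spiky or ill-conditioned $X$ is.

For incoherent matrices, one convex program is enough.

**Theorem 5.** Let $\sigma=0$, fix $X$, and suppose $LK\ge C\mu rD$. With probability at least $1-3e^{-D}-Ke^{-cL}$, $X$ is the unique matrix of least nuclear norm consistent with the data.

## 2. The basic inequality

Write $\|Z\|_1=\sum_k|Z_k|$ and $Z\circ\lambda=[\lambda_1Z_1\cdots\lambda_KZ_K]$. Rescaling blocks does not increase rank. We have
$$\|Z\circ\lambda\|_*\le|\lambda|\,\|Z\|_\diamond,\qquad\|Z\|_\diamond\le\sqrt{\operatorname{rank}Z}\,\max_k|Z_k|.\tag{4}$$
The first inequality follows from $\|UV^\top\|_*\le|U||V|$. For the second, take $U$ to be an orthonormal basis of the column space.

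For a family $\mathcal A=(A_k)$ of linear maps into Euclidean spaces, put $\mathcal AZ=(A_kZ_k)_k$ and $\Delta_k(Z)=|A_kZ_k|-|Z_k|$. Call $\mathcal A$ **$\eta$-regular** if
$$\sum_k|\Delta_k(Z)|\le\eta\|Z\|_*\quad\text{for all }Z.$$
The main idea of the paper is to apply this inequality to rescalings of $Z$ that depend on $Z$ itself.

Let $m_L=\mathbb E|g|$ for $g\sim\mathcal N(0,I_L)$, so that $L/2\le m_L^2\le L$.

**Lemma 6.** There is an absolute constant $C_0\ge1$ such that, with probability at least $1-2e^{-u}$, the family $(B_k/m_L)$ is $\eta$-regular with $\eta^2=C_0(D+u)/L$.

*Proof.* We use two published facts.

- For a standard Gaussian map $B$, the process $x\mapsto|Bx|-\mathbb E|Bx|$ has increments of $\psi_2$-norm at most $C|x-x'|$. This is due to Schechtman; it also follows from [14, Theorem 1.3] by centering.
- Let $f$ be a process with such increments on a bounded set $T\ni0$, with $f(0)=0$. Then, with probability at least $1-2e^{-u}$, we have $\sup_T|f|\le C(\mathbb E\sup_{x\in T}\langle g,x\rangle+\sqrt u\sup_{x\in T}|x|)$. This is Talagrand's comparison inequality [15, §8.6].

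The summands of $f(Z)=\sum_k(|B_kZ_k|-m_L|Z_k|)$ are independent and centered. Hence $\|f(Z)-f(Z')\|_{\psi_2}\le C|Z-Z'|$.

The nuclear-norm unit ball has Euclidean radius 1 and Gaussian width at most $\sqrt M+\sqrt{NK}$. So, with the stated probability, $|f(Z)|\le C\sqrt{D+u}\,\|Z\|_*$ for all $Z$.

Apply this to $Z_S$ and $Z_{S^c}$, where $S=\{k:\Delta_k(Z)\ge0\}$. Both have nuclear norm at most $\|Z\|_*$. ∎

**Lemma 7.** Let $\mathcal A$ be $\eta$-regular.

(a) For all $Z$, $\big(\sum_k\Delta_k(Z)^2\big)^{1/2}\le\eta\|Z\|_\diamond$.

(b) If $\operatorname{rank}Z\le s$, then $|Z_k|\le2|A_kZ_k|$ for all but at most $4\eta^2s$ blocks.

(c) If $\operatorname{rank}Z\le s$, then $\|\mathcal AZ\|_1\le(\sqrt K+\eta\sqrt s)|Z|$.

*Proof.* For (a), take $\lambda_k=|\Delta_k(Z)|$. By regularity and (4),
$$|\lambda|^2=\sum_k|\Delta_k(Z\circ\lambda)|\le\eta|\lambda|\,\|Z\|_\diamond.$$

For (b), normalize the nonzero blocks to norm one. Then (a) and (4) give $\sum_k\Delta_k^2\le\eta^2s$, while each exceptional block has $|\Delta_k|>1/2$.

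Part (c) follows from $\|\mathcal AZ\|_1\le\|Z\|_1+\eta\|Z\|_*$. ∎

Finally, put $\omega=(|w_k|)_k$. Conditioning on $w$ shows that
$$[B_1^*w_1\cdots B_K^*w_K]=\Omega\circ\omega,\tag{5}$$
where $\Omega$ is a standard Gaussian $M\times NK$ matrix. With probability at least $1-e^{-u}$ we have $\|\Omega\|\le2\sqrt{D+u}$.

## 3. The minimax rate

### Proof of Theorem 1

Put $Z=\hat X-X$. Then $|Z|^2\le4K\alpha^2$ and $\|Z\|_\diamond\le2\beta$. If $u\ge LK$, the first of these bounds suffices.

Otherwise $|w|\le3\sigma\sqrt{LK}$ with probability at least $1-e^{-u}$. Write $\mathcal B=(B_k)$. The optimality of $\hat X$, together with (5) and (4), gives
$$|\mathcal BZ|^2\le2\langle w,\mathcal BZ\rangle=2\langle\Omega,Z\circ\omega\rangle\le4\beta\|\Omega\|\,|w|.$$
Lemmas 6 and 7(a) give $|Z|\le|\mathcal BZ|/m_L+2\eta\beta$. Therefore
$$|Z|^2\le C\sigma\beta\sqrt{K(D+u)/L}+C\beta^2(D+u)/L.\qquad∎$$

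### Proof of Theorem 2

*Upper bounds.* Integrating Theorem 1 gives $\mathcal R\lesssim\min\{\alpha^2,\beta^2q+\sigma\beta\sqrt q\}$.

If $L\ge2MN+2$, blockwise least squares has risk $\sigma^2MN/(L-MN-1)\le2\sigma^2MN/L$. When $\sigma\le\beta\sqrt q$, this is at most $\sigma\beta\sqrt q$. When $\sigma>\beta\sqrt q$, we have $\beta^2q\le\sigma\beta\sqrt q$. This proves both upper bounds.

*Lower bounds.* Fix an integer $1\le j\le\min(M,NK)$ and put
$$d=j\max(M,NK),\qquad\rho^2=\min(\alpha^2,\beta^2/j),\qquad h^2=K\rho^2/(2d).$$
Embed $\mathbb R^d$ linearly and isometrically among the matrices of rank at most $j$, as follows.

- If $NK\ge M$, use the first $j$ rows.
- If $NK<M$, split the columns into $j$ groups of sizes $n_i\ge NK/(2j)$. Set every column of group $i$ equal to $\vartheta^{(i)}/\sqrt{n_i}$, where $\vartheta^{(i)}\in\mathbb R^M$.

In both cases the cube $[-h,h]^d$ gives blocks with $|X_k|^2\le2dh^2/K=\rho^2$. By (4), the cube maps into $\mathcal K$.

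Give the coordinates of $\vartheta$ independent priors with density $h^{-1}\cos^2(\pi x/2h)$ on $[-h,h]$. This density has Fisher information $\pi^2/h^2$. The data are $y=\Psi\vartheta+w$, where $\Psi$ has $LK$ rows and $\mathbb E\Psi^\top\Psi=LI_d$.

Conditionally on $\Psi$, the van Trees inequality [16] gives, for each unit vector $v$ and each estimator $\hat\vartheta$,
$$\mathbb E\langle v,\hat\vartheta-\vartheta\rangle^2\ge\big(|\Psi v|^2/\sigma^2+\pi^2/h^2\big)^{-1}.$$
For $v\in\ker\Psi$, the bound $h^2/\pi^2$ also holds when $\sigma=0$. Indeed, $\hat\vartheta$ is then constant along $v$, so one integrates by parts along $v$ and applies Cauchy–Schwarz.

Sum over an orthonormal basis of $\ker\Psi$. Separately, sum over an eigenbasis of $\Psi^\top\Psi$ and apply Jensen's inequality. This yields
$$\mathcal R\gtrsim\rho^2\ \text{ if }d\ge2LK,\qquad\text{and always}\quad\mathcal R\gtrsim\min\{\rho^2,\sigma^2jq\}.$$

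For $\sigma>0$, use the second bound with $j=\min\{\lceil\beta/(\sigma\sqrt q)\rceil,M,NK\}$. Since $\alpha\le\beta$ and $q\min(M,NK)\ge MN/L$, we get
$$\mathcal R\gtrsim\min\{\alpha^2,\sigma\beta\sqrt q,\sigma^2MN/L\}.\tag{6}$$

If $L\le MN/2$, we may use the first bound with $j=\lceil2LK/\max(M,NK)\rceil\le1+4/q$. It gives $\mathcal R\gtrsim\min\{\alpha^2,\beta^2q\}$, which suffices when $\sigma\le\beta\sqrt q$. When $\sigma>\beta\sqrt q$, we have $\sigma^2MN/L\ge\sigma\beta\sqrt q$, and (6) suffices. ∎

## 4. Recovering most blocks of any low-rank matrix

Let $[Y]_s$ be a best rank-$s$ approximation of $Y$, and put
$$\|Y\|_{(s)}=\sup\{\langle H,Y\rangle:\operatorname{rank}H\le s,\ |H|\le1\}.$$
If $\operatorname{rank}R\le s$, expanding $|[Y]_s-Y|^2\le|R-Y|^2$ gives
$$|[Y]_s-R|\le2\|Y-R\|_{(2s)}.\tag{7}$$

**Lemma 8.** Let $\mathcal A$ be $\eta$-regular. Suppose $\operatorname{rank}R\le s$, and that $|R_k|\le4$, $|A_kR_k|\le2$ and $|\xi_k|\le1$ for all $k$. Then
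$$\|\mathcal A^*(\mathcal AR+\xi)-R\|_{(2s)}\le|\xi|+C\eta\sqrt s.$$

*Proof.* Let $\operatorname{rank}H\le2s$ and $|H|\le1$. First,
$$|\langle\mathcal AH,\xi\rangle|\le\sum_k(|H_k|+|\Delta_k(H)|)\,|\xi_k|\le|\xi|+\eta\sqrt{2s}.$$

Next, let $\bar H$ be $H$ with its nonzero blocks normalized, and put $\Delta^\pm=\Delta(\bar H\pm R)\in\mathbb R^K$. By Lemma 7(a) and (4), $|\Delta^\pm|\le5\eta\sqrt{3s}$.

Fix $k$, and let $p_\pm=|A_k(\bar H_k\pm R_k)|$ and $n_\pm=|\bar H_k\pm R_k|$. Polarization gives
$$4\big(\langle A_k\bar H_k,A_kR_k\rangle-\langle\bar H_k,R_k\rangle\big)=(p_+-p_-)(\Delta_k^++\Delta_k^-)+(n_++n_-)(\Delta_k^+-\Delta_k^-).$$
Here $|p_+-p_-|\le4$ and $n_++n_-\le10$. Multiply by $|H_k|$, sum over $k$, and apply Cauchy–Schwarz. This gives $|\langle\mathcal AH,\mathcal AR\rangle-\langle H,R\rangle|\le C\eta\sqrt s$. ∎

The next algorithm combines singular value projection [11] with the down-weighting of high-leverage columns used in [12]. Its log-determinant potential is modelled on Forster's radial isotropic scaling; see [13].

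**Proposition 9.** For each $\delta\in(0,1/2)$ there is $a=a(\delta)\ge1$ with the following property. Let $r\ge1$ be an integer, and let $\mathcal A$ be $\eta$-regular with $\eta^2r\le K/a^2$. Let $\operatorname{rank}X\le r$, $\epsilon>0$ and $y_k=A_kX_k+e_k$, where $|e_k|\le\epsilon$ for all but at most $K/a^2$ blocks.

Then the algorithm below returns $\hat X$ of rank at most $6r$ such that

- $|y_k-A_k\hat X_k|\le2a\epsilon$ for at least $(1-\delta)K$ blocks;
- $|\hat X_k-X_k|\le6a\epsilon$ for at least $(1-2\delta)K$ blocks.

It takes $O_\delta(K\log(2+|y|/\epsilon))$ steps, each of polynomial cost.

**Algorithm.** Put $\tau=ar/K$ and
$$\ell_k(T)=\tau\operatorname{tr}\big(T_k^\top(I+\tau TT^\top)^{-1}T_k\big).$$
Start with $\hat X=0$ and with every $t_k$ equal to $t_0=\max\{a\epsilon,|y|\}$. While more than $\delta K$ blocks have $t_k>2a\epsilon$, perform the following round.

1. Set $z_k=(y_k-A_k\hat X_k)/t_k$, $\ \hat R=[\mathcal A^*z]_{7r}$, and $T_k=\hat X_k/t_k+\hat R_k$.
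2. While some $k$ has $\ell_k(T)>\tau$, halve $T_k$ and double $t_k$.
3. Set $\hat X_k\leftarrow t_k([T]_{6r})_k$. Then set $t_k\leftarrow\max\{t_k/2,\ |y_k-A_k\hat X_k|,\ a\epsilon\}$.

*Proof.* We take $a$ sufficiently large throughout. The constants $C$ do not depend on $a$. At the start of each round, $\operatorname{rank}\hat X\le6r$, $t_k\ge a\epsilon$ and $|z_k|\le1$. We track
$$\Phi=F(T)+\tau\sum_k\log t_k,\qquad F(T)=\log\det(I+\tau TT^\top),$$
where $T_k=\hat X_k/t_k$ between rounds. Initially $\Phi=\tau K\log t_0$, and always $\Phi\ge\tau K\log(a\epsilon)$.

*Step 1.* Put $R_k=(X_k-\hat X_k)/t_k$, so that $\operatorname{rank}R\le7r$. Let
$$G=\{k:|e_k|\le\epsilon,\ |R_k|\le2|A_kR_k|\}.$$
Lemma 7(b) gives $|G^c|\le29K/a^2$. On $G$ we have $|A_kR_k|\le2$ and $|R_k|\le4$.

The blocks of $\xi=z-\mathcal AR_G$ have norm at most $1/a$ on $G$ and at most 1 elsewhere. Hence $|\xi|^2\le30K/a^2$. By Lemma 8 and (7),
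$$|\hat R-R_G|\le C\sqrt K/a.\tag{8}$$
In particular $|\hat R|\le5\sqrt K$.

The gradient $2\tau(I+\tau TT^\top)^{-1}T$ of $F$ has operator norm at most $\sqrt\tau$. So Step 1 raises $\Phi$ by at most $\sqrt\tau\|\hat R\|_*\le C\tau K/\sqrt a$.

*Step 2.* By concavity of $\log\det$, halving $T_k$ lowers $F$ by at least $\frac34\ell_k>\frac34\tau$. Doubling $t_k$ adds $\tau\log2$. Each halving therefore lowers $\Phi$ by at least $\tau/20$, and Step 2 terminates. Write its result as $T'_k=\lambda_kT_k$ and $t_k'=t_k/\lambda_k$, with $\lambda_k\le1$.

On $G$ we have $T_k=X_k/t_k+(\hat R-R_G)_k$. By (8), $T'_G$ is within distance $C\sqrt K/a$ of a matrix of rank at most $r$. Write $s_i$ for singular values. Since $T'T'^\top\succeq T'_GT_G'^\top$,
$$\sum_{k\in G}\ell_k(T')\le\sum_i\frac{\tau s_i(T_G')^2}{1+\tau s_i(T'_G)^2}\le r+C\tau K/a^2\le2r.$$
The other blocks contribute at most $\tau|G^c|\le r$. Thus
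$$\sum_i\frac{\tau s_i(T')^2}{1+\tau s_i(T')^2}=\sum_k\ell_k(T')\le3r.$$
It follows that $\tau s_i(T')^2\le1$ for $i>6r$. Hence the tail $E=T'-[T']_{6r}$ satisfies
$$|E|^2\le6r/\tau=6K/a.\tag{9}$$

*Step 3.* Let $\hat X^+,t^+$ be the new values, and put $b_k=|y_k-A_k\hat X_k^+|/t_k'$. Then
$$b_k=|\lambda_k(z_k-A_k\hat R_k)+A_kE_k|\le|\xi_k|+|A_k(\hat R-R_G)_k|+|A_kE_k|.$$
Both $\hat R-R_G$ and $E$ have rank at most $14r$. Lemma 7(c), (8) and (9) give $\sum_kb_k\le CK/\sqrt a$.

We have $t_k^+/t_k'=\max\{1/2,\,b_k,\,a\epsilon/t_k'\}$. The last entry is always at most 1, and it is at most $1/2$ for more than $\delta K$ blocks. For $x\in\{1/2,1\}$ and $b\ge0$ we have $\log\max(x,b)\le\log x+2b$. Therefore
$$\sum_k\log(t_k^+/t_k')\le-\delta K\log2+CK/\sqrt a.$$

The new $T$ is $[T']_{6r}$ with each block multiplied by a factor of at most 2. So $F$ rises by at most $6r\log4\le C\tau K/a$.

*Conclusion.* A round changes $\Phi$ by at most
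$$\tau K(C/\sqrt a-\delta\log2)\le-\delta\tau K/2,$$
with a further decrease of $\tau/20$ for each halving. The bounds on $\Phi$ now give the step count.

The first assertion follows from the stopping rule. For the second, discard the blocks with $|e_k|>\epsilon$ and the exceptional blocks of Lemma 7(b) for $\hat X-X$. There are at most $29K/a^2\le\delta K$ of them. The remaining blocks with small residual have error at most $2(2a+1)\epsilon\le 6a\epsilon$. ∎

### Proof of Theorem 3

Divide the data by $m_L$, so that $A_k=B_k/m_L$ and $e_k=w_k/m_L$. Use Lemma 6 and the bound on $\|\Omega\|$ with $u=D$.

The function $\big(\sum_k(|w_k|-\sigma\sqrt L)_+^2\big)^{1/2}$ is 1-Lipschitz in $w$. Its mean is at most $\sigma\sqrt K$, because $\mathbb E|w_k|\le\sigma\sqrt L$ and $\operatorname{Var}|w_k|\le\sigma^2$. So it is at most $3\sigma\sqrt D$ with probability at least $1-e^{-D}$. In that case all but at most $9D/L$ blocks have $|w_k|\le2\sigma\sqrt L$, and hence $|e_k|\le\epsilon:=3\sigma$.

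For large $C_\delta$, Proposition 9 applies with $\delta/2$ and returns $\hat X$. Put
$$t=2a\epsilon,\qquad S=\{k:|y_k-A_k\hat X_k|\le t\},\qquad z=(y-\mathcal A\hat X)_S/t.$$
Output $\tilde X=\hat X+t[\mathcal A^*z]_{7r}$.

Let $R=(X-\hat X)/t$ and $G=\{k\in S:|e_k|\le\epsilon,\ |R_k|\le2|A_kR_k|\}$. By Lemma 7(b), $|S\setminus G|\le CrD/L$, and so $|G|\ge(1-\delta)K$. Moreover,
$$z=\mathcal AR_G+z_{S\setminus G}+e_G/t.$$

By (5), $\|\mathcal A^*e_G/t\|\le\|\Omega\|/m_L\le C\sqrt{D/L}$. Hence $\|\mathcal A^*e_G/t\|_{(14r)}\le C\sqrt{rD/L}$. Apply Lemma 8 to the other two terms, and then (7). This gives
$$|[\mathcal A^*z]_{7r}-R_G|\le C\sqrt{rD/L}.$$
Multiplying by $t$ and restricting to $G$ proves the theorem. ∎

## 5. Recovering every block

### Removing a known subspace

Let $\sigma=0$ and $L\ge2rN+4$. Draw independent standard Gaussian maps $B_k'$ of the same size as $B_k$. For a subspace $\mathcal V\subset\mathbb R^M$ of dimension at most $r$, let its orthogonal projector $P_{\mathcal V}$ act on blocks by left multiplication. With $m=m_{L-N\dim\mathcal V}\ge1$, define
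$$B^+_{k,\mathcal V}=(B_kP_{\mathcal V})^\dagger,\qquad Q_{k,\mathcal V}=I-B_kB^+_{k,\mathcal V},$$
$$A_{k,\mathcal V}=m^{-1}Q_{k,\mathcal V}\big(B_k(I-P_{\mathcal V})+B_k'P_{\mathcal V}\big),\qquad y_{k,\mathcal V}=m^{-1}Q_{k,\mathcal V}\,y_k.$$

Put $Z=(I-P_{\mathcal V})X$. If $B_k$ is injective on the blocks with columns in $\mathcal V$, then
$$y_{k,\mathcal V}=A_{k,\mathcal V}Z_k,\qquad X_k=Z_k+B^+_{k,\mathcal V}(y_k-B_kZ_k).\tag{10}$$

For fixed $\mathcal V$, condition on the maps $B_kP_{\mathcal V}$. The maps $mA_{k,\mathcal V}$ are then independent standard Gaussian maps into spaces of dimension $L-N\dim\mathcal V\ge L/2$. Lemma 6 therefore applies to them.

### Proof of Theorem 5

Take $\mathcal V=\operatorname{col}X$, drop it from the notation, and put $\nu=\sqrt{\mu r/K}$. Since $L\ge CrN$, the standard bound on the least singular value of a Gaussian matrix gives $\|B_k^+\|\le2/\sqrt L$ for all $k$, with probability at least $1-Ke^{-cL}$.

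Define $H_k=(I-P)B_k^*(B_k^+)^*(UV_k^\top)$. Conditionally on the maps $B_kP$, the matrix $H$ has the law of $(I-P)\Omega\circ\lambda$, where $\Omega$ is standard Gaussian and $\lambda_k\le2\nu/\sqrt L$.

Outside a further event of probability $3e^{-D}$, we thus have $\|H\|\le C\nu\sqrt{D/L}\le1/4$, and $(A_k)$ is $\eta$-regular with $\nu\eta\le1/4$.

Suppose $\mathcal BY=0$, and put $W=(I-P)Y$. Applying (10) to $Y$ gives $A_kW_k=0$ and $PY_k=-B_k^+B_kW_k$. Hence $\langle UV^\top,Y\rangle=-\langle H,W\rangle$, and
$$\|WVV^\top\|_*=\Big\|\sum_kW_kV_k\Big\|_*\le\nu\|W\|_1\le\nu\eta\|W\|_*\le\tfrac14\|W\|_*.$$
The usual subgradient inequality for the nuclear norm [17] now gives
$$\|X+Y\|_*\ge\|X\|_*+\langle UV^\top,Y\rangle+\|W(I-VV^\top)\|_*\ge\|X\|_*+\tfrac12\|W\|_*.$$
Finally, $W=0$ forces $Y=0$. ∎

### Proof of Theorem 4(a)

If $L<rN$, perturb $X_1$ by blocks with columns in $\operatorname{col}X$. These perturbations form a space of dimension $rN$, on which the data impose only $L$ linear constraints.

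If $L<\theta M$, choose $S$ with $L|S|<M(r-\operatorname{rank}X_{S^c})$. Perturb $X$ by matrices whose rows lie in the row space of $X$ and are supported on $S$. These form a space of dimension $M(r-\operatorname{rank}X_{S^c})$, subject to only $L|S|$ constraints.

Neither kind of perturbation raises the rank above $r$. ∎

### Proof of Theorem 4(b)

We repeatedly recover one block and remove its column space. Choosing that block at random allows us to reuse the measurements without losing a logarithm.

Reserve one measurement $\langle g_k,X_k\rangle$ per block for validation, and let $L$ denote the number that remain. Let $a=a(1/4)$ be as in Proposition 9. For a large absolute constant $C_1$ and $\mathcal I\subset[K]$, put
$$\Gamma=(\chi MNKL)^{C_1M},\qquad\epsilon_j=\varepsilon\,\Gamma^{-16(M+1-j)},$$
$$\eta_{\mathcal I}^2=\frac{12C_0(M+N|\mathcal I|)}{L},\qquad r_{\mathcal I}=\Big\lfloor\frac{|\mathcal I|}{(2a\eta_{\mathcal I})^2}\Big\rfloor.$$

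**Algorithm.** Maintain a list $J$ of $j$ indices, initially empty, together with estimates $\hat X_k$ for $k\in J$. Repeat the following stage.

1. Let $\hat{\mathcal V}$ be spanned by the left singular vectors of $\hat X_J$ with singular values above $1/(2\chi)$.
2. Let $S=\{k:|y_{k,\hat{\mathcal V}}|>1/(2\Gamma)\}$. If $S$ is empty, output $(B^+_{k,\hat{\mathcal V}}y_k)_k$. Otherwise let $\mathcal I$ consist of the first $\min\{|S|,\lceil M/N\rceil\}$ elements of $S$.
3. Run Proposition 9 on $(A_{k,\hat{\mathcal V}},y_{k,\hat{\mathcal V}})_{k\in\mathcal I}$, with $\delta=1/4$, rank bound $r_{\mathcal I}$ and noise bound $\Gamma^{10}\epsilon_j$. From its output $\hat Z$, form the candidates $\tilde X_k=\hat Z_k+B^+_{k,\hat{\mathcal V}}(y_k-B_k\hat Z_k)$.
4. Accept $k\in\mathcal I$ if $|\langle g_k,\tilde X_k-X_k\rangle|\le\Gamma^{15}\epsilon_j$. Append a uniformly random accepted $k$ to $J$, with $\hat X_k=\tilde X_k$.

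Abort if a step is undefined, if $j>M$, or if the step bound of Proposition 9 is exceeded.

**A deterministic tree.** For a list $J$, put $\mathcal V_J=\operatorname{col}X_J$ and $S_J=\{k:\operatorname{col}X_k\not\subset\mathcal V_J\}$. Let $\mathcal I_J$ consist of the first $\min\{|S_J|,\lceil M/N\rceil\}$ elements of $S_J$.

The root is the empty list, and the children of $J$ are the lists $(J,k)$ with $k\in\mathcal I_J$. This tree depends only on $X$ and has depth at most $r\le M$.

At a non-leaf node, $Z^J=(I-P_{\mathcal V_J})X$ has rank $r-\operatorname{rank}X_{S_J^c}\le\min\{r,\theta|S_J|\}$. Either $\mathcal I_J=S_J$ or $|\mathcal I_J|\ge M/N$. In both cases
$$\operatorname{rank}(Z^J)\,\big(M/|\mathcal I_J|+N\big)\le2L_*(X).$$
Hence $r_{\mathcal I_J}\ge\operatorname{rank}Z^J\ge1$ when $C$ is large.

Call a non-leaf node $J$ *good* if $(A_{k,\mathcal V_J})_{k\in\mathcal I_J}$ is $\eta_{\mathcal I_J}$-regular, and *bad* otherwise. By Lemma 6 with $u=5M$, each such node is bad with probability at most $2e^{-5M}$.

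**Crude conditioning bounds.** Let $\mathcal E$ be the event that the following hold.

- (i) $\|B_k\|$, $\|B_k'\|$ and $|g_k|$ are at most $\Gamma$ for all $k$.
- (ii) Each $B_k$, restricted to blocks with columns in $\operatorname{col}X$, has least singular value at least $1/\Gamma$.
- (iii) $|y_{k,\mathcal V_J}|\ge1/\Gamma$ for every node $J$ and every $k\in S_J$.
- (iv) $|\langle g_k,\tilde X_k-X_k\rangle|\ge|\tilde X_k-X_k|/\Gamma$ for every candidate produced along any prescribed list of at most $M$ choices, ignoring the acceptance tests.

There are $O((K+1)^{M+1})$ conditions. Each fails with probability at most $\chi\operatorname{poly}(M,N,L)/\Gamma$, for the following reasons.

For (i), use Markov's inequality. For (ii), a Gaussian matrix with $p\le L$ columns satisfies $\mathbb P(s_{\min}<x)\le p^{3/2}x$. This follows by bounding the distance of each column from the span of the others.

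For (iii), take a unit vector $v\in\mathcal V_{(J,k)}$ orthogonal to $\mathcal V_J$. Then $|Z^J_k|\ge|v^\top X_{(J,k)}|\ge1/\chi$, and (10) makes $y_{k,\mathcal V_J}$ conditionally Gaussian. For (iv), the candidates along a prescribed list are independent of the $g_k$. In both cases the Gaussian density bound applies.

Thus $\mathbb P(\mathcal E^c)\le e^{-M}/2$ for large $C_1$.

**One stage.** Assume that $\mathcal E$ holds, that $J$ is a node of depth $j$, and that
$$|\hat X_k-X_k|\le\epsilon_j\quad\text{for all }k\in J.\tag{11}$$
Note that $\epsilon_j\le\Gamma^{-16}$, $|X_k|\le\Gamma$ and $|y_k|\le\Gamma^2$. Below, hats mark the operators and data built from $\hat{\mathcal V}$ instead of $\mathcal V_J$.

Weyl's inequality gives $\dim\hat{\mathcal V}=\dim\mathcal V_J$. Each unit vector of $\hat{\mathcal V}$ has the form $\hat X_Jv$ with $|v|\le2\chi$. Hence $\|\hat P-P\|\le2\chi\sqrt M\epsilon_j\le\Gamma\epsilon_j$.

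By (i) and (ii), $B_k\hat P$ and $B_kP$ have equal rank, and $\|\hat B_k^+\|\le2\Gamma$. For matrices of equal rank, Wedin's inequality [18] gives $\|Y^\dagger-Y'^\dagger\|\le2\|Y^\dagger\|\|Y'^\dagger\|\|Y-Y'\|$. We obtain in turn
$$\|\hat B_k^+-B_k^+\|\le\Gamma^5\epsilon_j,\qquad\|\hat Q_k-Q_k\|\le\Gamma^6\epsilon_j,$$
$$\|\hat A_k-A_k\|\le\Gamma^8\epsilon_j,\qquad|y_{k,\hat{\mathcal V}}-y_{k,\mathcal V_J}|\le\Gamma^8\epsilon_j.$$

By (iii) and (10), Step 2 finds $S=S_J$. If $J$ is a leaf, every output block has error at most $\Gamma^7\epsilon_j\le\varepsilon$.

Suppose instead that $J$ is good. Since $\sqrt K\,\Gamma^8\epsilon_j\le\eta_{\mathcal I}$, the family $(\hat A_k)_{k\in\mathcal I}$ is $2\eta_{\mathcal I}$-regular. Also $|y_{k,\hat{\mathcal V}}-\hat A_kZ_k^J|\le\Gamma^{10}\epsilon_j$.

Proposition 9 therefore gives $|\hat Z_k-Z_k^J|\le\Gamma^{11}\epsilon_j$ for at least half of the indices in $\mathcal I$. For these indices, (10) shows that
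$$\tilde X_k-X_k=(I-\hat B_k^+B_k)(\hat Z_k-Z_k^J)+(\hat B_k^+-B_k^+)(y_k-B_kZ_k^J),$$
which has norm at most $\Gamma^{14}\epsilon_j$. They are accepted, by (i). By (iv), every accepted candidate has error at most $\Gamma^{16}\epsilon_j=\epsilon_{j+1}$.

So the algorithm moves to a child of $J$ and preserves (11). Each child is chosen with probability at most $2/|\mathcal I_J|$.

**The random path.** Let $\pi(J)$ be the probability that a walk from the root, choosing children uniformly, visits $J$. The sum of $\pi(J)$ over any one level is at most 1.

Condition on all the Gaussian variables, and suppose $\mathcal E$ holds. The algorithm reaches $J$ through good nodes with probability at most $2^{|J|}\pi(J)$. It can fail only by reaching a bad node. Taking expectations,
$$\mathbb P(\text{failure})\le\tfrac12e^{-M}+\sum_{J\text{ non-leaf}}2^{|J|}\pi(J)\cdot2e^{-5M}\le\tfrac12e^{-M}+2^{r+1}e^{-5M}\le e^{-M}.$$

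There are at most $M+1$ stages, and $\log(1/\epsilon_0)$ is polynomial in the dimensions and $\log(\chi/\varepsilon)$. Proposition 9 then gives the stated running time. ∎
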